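# Dynamic Games with Asymmetric Information: Existence of Common Information Based Equilibria and a Complete Sequential Decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study finite-horizon stochastic games in which each agent privately observes a controlled Markov state and actions are public. Ouyang, Tavafoghi and Teneketzis gave a dynamic program whose solutions are common information based perfect Bayesian equilibria (CIB-PBE), and conjectured that such equilibria always exist. The conjecture is known to be false. We prove that it becomes true, for every game, once utilities are subject to independent private logit shocks of any scale outside a finite set. The exceptional set can be nonempty. As a consequence, every unperturbed game has an $\varepsilon$-CIB-PBE for every $\varepsilon>0$. We also give a sequential decomposition of the unperturbed game that always has a solution and yields exactly the sequential equilibrium payoffs. For fixed numbers of agents, states, actions and observations, a discretized decomposition finds an $\varepsilon$-equilibrium in time polynomial in the input length, including the horizon, and in $1/\varepsilon$. An example shows that exact equilibria may need exponentially many memory states in addition to the common belief.

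## I. Introduction

### Background and Motivation

Firms with private costs, and network nodes with private queues, reveal information through their actions. In such dynamic games the histories grow with time, so one would like equilibria that depend on a state of fixed dimension and can be found by backward induction. The natural candidate for that state is the belief based on common information.

When this belief does not depend on strategies, belief-based equilibria exist and can be computed sequentially [3]. The authors of [1] allowed strategy-dependent beliefs and introduced CIB-PBE. Their main theorem says that any solution of a certain dynamic program is a CIB-PBE; a closely related decomposition appears in [2]. They proved existence for games with uncontrolled dynamics and no private values, and conjectured existence in general.

The conjecture was disproved in [4], where existence was also established in further special cases. (The general existence claim in the preprint [7] is incompatible with this counterexample.) The decomposition was extended to hidden actions in [6], again without a general guarantee of a solution. According to [4], Maskin and Tirole [8] had observed a similar failure for fixed types, and proposed taking limits of approximate Markov equilibria. The authors of [5] proved existence under strategy-independent compressions of information. They asked whether a strategy-dependent compression can guarantee existence or preserve all equilibria.

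Two questions therefore remain for the model of [1]. In what sense do CIB-PBE exist in general? And what must be added to the belief to obtain a decomposition that never fails?

### Signaling and Existence

An agent who randomizes must be indifferent, and indifference can force his belief to take the same value after two different histories. Yet he may have to randomize differently after these histories to provide incentives to an agent who moved earlier. The belief is then not a sufficient state.

Private payoff shocks, which are standard in dynamic discrete choice [9], remove exact indifference. They do not restore the usual fixed point argument, because the set of belief-based profiles is in general neither closed nor convex. We use a parity argument instead. As the noise level varies, the regular equilibria trace analytic curves, and we show that the number of belief-based ones keeps its parity. With very large noise that number is one.

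### Contribution

For every game in the model of [1] we prove the following.

1. **Existence.** With logit shocks, an exact CIB-PBE exists at all but finitely many noise levels (Theorem 3). Without shocks, an $\varepsilon$-CIB-PBE exists for every $\varepsilon>0$ (Corollary 1). Neither the shocks nor the exceptional levels can be removed from the exact statement (Propositions 1 and 2).
2. **Complete decomposition.** A backward recursion on relative beliefs and promised utilities always has a solution and gives exactly the sequential equilibrium payoffs (Theorem 1). For this model, it answers the question of [5] on existence and on preservation of equilibrium payoffs.
3. **Computation.** For fixed alphabets, a discretized recursion is a fully polynomial approximation scheme (Theorem 2). The exponent in its memory bound is optimal up to a constant factor (Proposition 1).

We borrow several ideas. Following equilibria from the high-noise limit is due to McKelvey and Palfrey [10]. Continuing algebraic or analytic curves through singularities goes back to Harsanyi [11] and Dancer [12]. What is new here is the use of this continuation to preserve dependence on beliefs.

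Promised utilities come from [13], were combined with beliefs in [14], and were discretized in [15]. Relative beliefs are the conditional probability systems of [16], which Fudenberg and Tirole [17] related to sequential equilibrium for fixed types. The algorithm uses Hilbert's projective metric [18]. Quasi-polynomial algorithms under observability and information-sharing assumptions appear in [19]. Our bound needs no observability and allows signaling, but is exponential in the alphabet sizes.

### Organization

Sections II and III describe the model and the solution concepts. Section IV gives the decomposition and the algorithm. Section V presents an example, Section VI treats existence, and Section VII concludes. Proofs are in Appendices A–D.

### Notation

Superscripts index agents, and $-n$ refers to the agents other than $n$. We write $x_{1:t}=(x_1,\dots,x_t)$. The set of distributions on a finite set $S$ is $\Delta(S)$. Products of vectors are taken coordinatewise.

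## II. System Model

We use the model of [1]. There are $N$ agents and $T$ stages. At time $t$ the public state is $c_t\in\mathcal C_t$, and agent $n$ privately observes $x^n_t\in\mathcal X^n_t$. The agents simultaneously choose actions $a^n_t\in\mathcal A^n_t$, and agent $n$ receives $\phi^n_t(c_t,x_t,a_t)$. Each agent maximizes his expected total utility.

Given the current states and actions, the next public state, the next private states, and observations $y^n_t\in\mathcal Y^n_t$ are drawn independently from
$$r_t(c'\mid c_t,a_t),\qquad p^n_t(x'\mid x^n_t,a_t),\qquad q^n_t(y^n\mid x^n_t,a_t).$$
All sets are finite. The initial private states are independent with laws $\pi^n_1$. We fix $c_1$; a random $c_1$ is covered by adding an initial stage with no choices.

After stage $t$ everyone observes $z=(a_t,y_t,c_{t+1})$. A *common history* $h$ at time $t$ consists of $c_1$ and $t-1$ such increments, and $hz$ denotes its extension by $z$. Agent $n$'s history is $(x^n_{1:t},h)$. A behavioral strategy $g^n$ maps his histories to mixed actions.

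We consider only histories that have positive probability under uniformly random play. Let $S^n(h)$ be the set of values of $x^n_t$ that are possible at $h$. For $z=(a,y,c')$ put
$$M^n_z(x,x')=q^n_t(y^n\mid x,a)\,p^n_t(x'\mid x,a).$$
Given $c$ and sets $S=(S^n)_n$, the increment $z$ is *feasible* if $r_t(c'\mid c,a)>0$ and each $M^n_z$ has a positive entry in a row of $S^n$. The columns containing such entries form the next set $S^n_z$.

We write $\bar A=\max_{n,t}|\mathcal A^n_t|$ and $d=\max_t\sum_n|\mathcal X^n_t|$.

## III. Solution Concept

### A. Equilibria

A pair $(g,\mu)$ of a strategy profile and a belief system is *consistent* if it is a limit of completely mixed profiles together with their Bayes beliefs. It is an *$\varepsilon$-sequential equilibrium* if, in addition, no agent can gain more than $\varepsilon$ at any of his histories by changing his continuation strategy.

For $\varepsilon=0$ this is a sequential equilibrium, which exists in every finite game with perfect recall [20]. A sequential equilibrium is a perfect Bayesian equilibrium (PBE) in the sense of [1]. Its *payoff vector* lists the expected utility of each agent $n$ conditional on each $x^n_1$ in the support of $\pi^n_1$.

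A *prescription* is a tuple $s$ of maps $s^n:S^n\to\Delta(\mathcal A^n_t)$. A *reduced profile* $\sigma$ assigns a prescription $\sigma_h$ to every common history, and agent $n$ plays $\sigma^n_h(\cdot\mid x^n_t)$. If $\sigma$ is completely mixed, the common belief $\pi_h=(\pi^n_h)_n$ evolves by $\pi^n_{hz}=\psi^n(\pi^n_h,\sigma^n_h,z)$, where
$$\psi^n(\pi^n,s^n,z)(x')\ \propto\ \sum_x\pi^n(x)\,s^n(a^n\mid x)\,M^n_z(x,x').\tag{1}$$

**Definition 1.** A completely mixed reduced profile is *CIB* if $\sigma_h=\sigma_{h'}$ whenever $h$ and $h'$ have the same time, the same current public state, and $\pi_h=\pi_{h'}$. It is an *$\varepsilon$-CIB-PBE* if, with its Bayes beliefs, it is also an $\varepsilon$-sequential equilibrium.

The CIB strategies of [1] need not be completely mixed, and may also depend on the *signaling-free belief*, obtained by omitting $s^n$ from (1). Our existence results hold for the narrower class of Definition 1. Our counterexamples hold for the wider class.

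### B. Preliminaries

Given $c$, a belief $\pi$, a prescription $s$ and continuation utilities $v^n_z(x')$, define
$$
Q^n_t(x^n,a^n)=\sum_{x^{-n},a^{-n}}\ \prod_{k\ne n}\pi^k(x^k)s^k(a^k\mid x^k)
\Big[\phi^n_t(c,x,a)+\sum_{y,c',x'}r_t(c'\mid c,a)\prod_{k\neq n}q^k_t(y^k\mid x^k,a)\,M^n_z(x^n,x')\,v^n_z(x')\Big].\tag{2}
$$
Given families $(\pi_h)$ and $(\sigma_h)$, let $\mathcal D^n(\pi,\sigma)$ be the Markov decision process with states $(x^n_t,h)$ whose one-step operator is (2), evaluated at $(c_t,\pi_h,\sigma_h)$.

For a completely mixed behavioral profile $g$, define weights
$$w^n_h(x_{1:t})=\pi^n_1(x_1)\prod_{\tau<t}g^n(a^n_\tau\mid x_{1:\tau},h_\tau)\,M^n_{z_\tau}(x_\tau,x_{\tau+1}).$$
Let $w^n_h(x)$ be their sum over paths ending in $x$, and let $\pi^n_h$ be the normalization of this vector. Let $\sigma^n_h(\cdot\mid x)$ be the weighted average of $g^n(\cdot\mid x_{1:t},h)$ over the same paths.

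The next lemma is a form of the conditional independence used in [1], [5].

**Lemma 1 (Reduction).** Let $\mu$ be the Bayes beliefs of $g$.

(a) $w^n_{hz}(x')=\sum_xw^n_h(x)\sigma^n_h(a^n\mid x)M^n_z(x,x')$.

(b) At every history of agent $n$, each of his continuation strategies has the same expected utility under $(g^{-n},\mu)$ as in $\mathcal D^n(\pi,\sigma)$. This remains true for limits of such quadruples $(g,\mu,\pi,\sigma)$.

**Lemma 2 (Verification).** Let $v^n_h(x)$ vanish at time $T+1$, and let $Q^n_h$ be (2) at $(c_t,\pi_h,\sigma_h,(v_{hz})_z)$. Suppose that for all $h$ and $x\in S^n(h)$,
$$\max_aQ^n_h(x,a)-\theta\ \le\ v^n_h(x)\ \le\ \sum_a\sigma^n_h(a\mid x)Q^n_h(x,a)+\theta.\tag{3}$$
Then $\sigma^n$ is $2T\theta$-optimal from every state of $\mathcal D^n(\pi,\sigma)$. If $\theta=0$, then $v^n$ is the optimal value.

*Proofs.* See Appendix A.

### C. Games with Payoff Shocks

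For $\beta>0$ we define a perturbed game $\Gamma_\beta$. Before acting at time $t$, agent $n$ privately observes $\xi^n_t\in\mathbb R^{\mathcal A^n_t}$, and he receives the additional utility $\xi^n_t(a^n_t)/\beta$. The shocks are independent of one another and of all other primitive random variables.

Thus $\Gamma_\beta$ is the model of [1] with private states $(x^n_t,\xi^n_t)$. The common belief about these states is $\pi_h$ times the known law of the shocks. A CIB strategy in $\Gamma_\beta$ may use the agent's current shock, as part of his current private state.

The shocks are *admissible* if they are integrable, have everywhere positive densities, and the functions
$$G^n_t(u)=\mathbb E\max_a\{u(a)+\xi^n_t(a)\}$$
are real analytic. Then $\nabla G^n_t(u)$ is the law of the maximizer, and it is completely mixed. Nondegenerate Gaussian shocks are admissible. So are *logit* shocks, that is, independent centered Gumbel coordinates, for which $G^n_t(u)=\log\sum_ae^{u(a)}$.

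For any real $\beta$ and any completely mixed reduced profile $\sigma$, set $U=0$ at time $T+1$ and define recursively
$$U^n_h(x)=G^n_t\big(R^n_h(x,\cdot)\big),\qquad \Phi(\beta,\sigma)^n_h(\cdot\mid x)=\nabla G^n_t\big(R^n_h(x,\cdot)\big).\tag{4}$$
Here $R^n_h$ is (2) at $(c_t,\pi_h,\sigma_h,(U_{hz})_z)$ with $\phi$ replaced by $\beta\phi$, and $\pi_h$ is computed from $\sigma$ by (1). The map $\Phi$ is real analytic.

**Lemma 3.** (a) For each $B$ there is $\delta_B>0$ such that all probabilities in $\Phi(\beta,\sigma)$ are at least $\delta_B$ when $|\beta|\le B$. The map $\Phi(\beta,\cdot)$ has a fixed point.

(b) Let $\beta>0$ and let $\sigma$ be a fixed point. The strategies that maximize $R^n_h(x^n_t,a)+\xi^n_t(a)$, with Bayes beliefs, form a PBE of $\Gamma_\beta$. If $\sigma$ is CIB, they form a CIB-PBE.

(c) For logit shocks and such a fixed point, put $V=U/\beta$ and $Q=R/\beta$. Then
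$$\max_aQ^n_h(x,a)\le V^n_h(x)\le\sum_a\sigma^n_h(a\mid x)Q^n_h(x,a)+\frac{\log\bar A}{\beta}.\tag{5}$$

*Proof.* See Appendix A.

## IV. Sequential Decomposition

This section concerns the unperturbed game.

### A. Relative Beliefs

To describe beliefs after deviations, we must compare states that have probability zero. For a positive vector $w$ on a finite set $S$, put $[w](x,x')=w(x)/w(x')$. A *relative belief* is an element of $\Lambda(S)$, the closure of the set of these arrays in $[0,\infty]^{S\times S}$.

A relative belief $\rho$ partitions $S$ into ordered *levels*. It is finite and positive within a level, and $\rho(x,x')=\infty$ when $x$ lies in a higher level than $x'$. It is therefore described by an ordered partition and at most $|S|-1$ real numbers. It determines the ordinary belief
$$\pi(\rho)(x)=\Big(\sum_{x'}\rho(x',x)\Big)^{-1}.$$

Let $M$ be a nonnegative matrix with rows indexed by $S$, with its zero columns deleted. Define $\rho M=\lim_j[w_jM]$ for any sequence with $[w_j]\to\rho$. To see that this is well defined, fix two columns $x',x''$. Among the rows with a positive entry in either column, choose $x^*$ of highest level. Then
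$$(\rho M)(x',x'')=\frac{\sum_x\rho(x,x^*)M(x,x')}{\sum_x\rho(x,x^*)M(x,x'')},$$
with the sums taken over those rows. Both sums are finite and at least one is positive. The same formula holds near $\rho$, so $\rho\mapsto\rho M$ is continuous.

**Definition 2.** Let $\rho\in\Lambda(S)$ and $\alpha:S\to[0,1]$. We call $\rho'\in\Lambda(S)$ a *posterior* of $(\rho,\alpha)$ if
$$\rho'(x,x')=\rho(x,x')\,\frac{\alpha(x)}{\alpha(x')}\tag{6}$$
whenever the right side involves neither $0/0$ nor $0\cdot\infty$.

**Lemma 4 (Lifting).** Let $(w_j)$ be any sequence of positive vectors with $[w_j]\to\rho$. Then $\rho'$ is a posterior of $(\rho,\alpha)$ if and only if there are positive vectors $\alpha_j\to\alpha$ with $[w_j\alpha_j]\to\rho'$.

*Proof.* See Appendix B.

The lemma holds for every approximating sequence. This allows off-path beliefs to be chosen one stage at a time, without revising earlier trembles.

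### B. The Decomposition

Let $b=(c,\rho)$, where $\rho^n\in\Lambda(S^n)$ and $S^n\subseteq\mathcal X^n_t$. A *promise* is a vector $v=(v^n(x))_{n,\,x\in S^n}$.

**Definition 3.** Set $W_{T+1}(b)=\{0\}$. For $t\le T$, a promise $v$ belongs to $W_t(b)$ if it has a *certificate*. A certificate consists of

- a prescription $s$;
- for each $n$ and $a^n$, a posterior $\rho^n_{a^n}$ of $(\rho^n,s^n(a^n\mid\cdot))$;
- for each feasible $z=(a,y,c')$, a promise $v_z\in W_{t+1}(b_z)$, where $b_z=\big(c',(\rho^n_{a^n}M^n_z)_n\big)$.

These must satisfy, with $Q$ given by (2) at $(c,\pi(\rho),s,(v_z))$,
$$v^n(x)=\max_aQ^n_t(x,a)=\sum_as^n(a\mid x)Q^n_t(x,a)\qquad\text{for all }n,\ x\in S^n.\tag{7}$$

Condition (7) is the stage-game equilibrium condition of [1]. There the continuation utility must be a function of the next beliefs and public state. Here it is chosen from a set, and the choice is remembered.

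**Theorem 1 (Sequential Decomposition).** Let $b_1=(c_1,([\pi^n_1])_n)$.

(a) Every set $W_t(b)$ is nonempty and compact.

(b) $W_1(b_1)$ is exactly the set of sequential equilibrium payoff vectors.

(c) Fix a certificate for each $(t,b,v)$ with $v\in W_t(b)$. Start from $(b_1,v_1)$ with $v_1\in W_1(b_1)$, play the prescription of the current certificate, and move to $(b_z,v_z)$ after observing $z$. This is a sequential equilibrium strategy profile with payoff vector $v_1$.

*Proof.* See Appendix B.

Every sequential equilibrium payoff is thus attained by strategies that depend only on $(x^n_t,b_t,v_t)$. The common state $(b_t,v_t)$ has fewer than $2d$ real coordinates, whatever the horizon.

### C. Computation

Assume that the data are rational and that utilities lie in $[0,1]$. Let $\kappa$ be the smallest positive entry of the priors and of the matrices $M^n_z$. For rational $\varepsilon\in(0,1]$ put
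$$\eta=\frac1{\lceil 88NT^3/\varepsilon\rceil},\qquad\beta=\frac{\bar A}{\eta},\qquad J=\Big\lceil\frac{2(T+1)}{\eta}\Big(2\beta T+\log\frac{\bar A}{\kappa}\Big)\Big\rceil.$$

Bayes' rule can amplify additive errors, so we round multiplicatively. For distributions with the same support define
$$D(\pi,\pi')=\log_{1+\eta}\max_{x,x'}\frac{\pi(x)\pi'(x')}{\pi(x')\pi'(x)},$$
and put $D=\infty$ if the supports differ.

A *grid distribution* is proportional, on its support, to $(1+\eta)^{-j(x)}$ with $j(x)\in\{0,\dots,J\}$. A *grid prescription* consists of grid distributions with full support. A *cell* is a triple $(c,\tilde\pi,\tilde v)$ in which each $\tilde\pi^n$ is a grid distribution, and $\tilde v^n(x)\in\eta\mathbb Z\cap[0,2T]$ for $x$ in its support.

**Algorithm 1 (Backward Induction on the Grid).**

1. Mark the cells at time $T+1$ with $\tilde v=0$.
2. For $t=T,\dots,1$, mark a cell $(c,\tilde\pi,\tilde v)$ if there are a grid prescription $s$ and, for each feasible $z$, a marked cell $(c',\tilde\pi_z,\tilde v_z)$ at time $t+1$ such that:
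   - $D\big(\tilde\pi^n_z,\psi^n(\tilde\pi^n,s^n,z)\big)\le4$ for all $n$ and $z$;
   - inequality (3) holds for $\tilde v$ and $s$ with $\theta=20NT\eta$, where $Q$ is computed at $(c,\tilde\pi,s,(\tilde v_z))$.

   Store one such choice.
3. Start at a marked cell at time $1$ with $c=c_1$ and $D(\tilde\pi^n,\pi^n_1)\le1$ for all $n$. Play the stored prescriptions and follow the stored transitions.

**Theorem 2.** The starting cell in Step 3 always exists, and the resulting profile, with its exact Bayes beliefs, is an $\varepsilon$-sequential equilibrium. The number of cells at time $t$ is at most
$$|\mathcal C_t|\,\big(2N\bar AT\log(2/\kappa)/\varepsilon\big)^{O(d)}.$$
If $N$ and the sizes of all state, action and observation sets are bounded, the running time is polynomial in $T$, the input length and $1/\varepsilon$.

*Proof.* See Appendix B.

## V. Example: A Zero-Sum Guessing Game

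The following game shows how much memory an equilibrium can require. It exploits the uninformed agent's need to track a vector of payoffs, which is familiar from [21].

Fix integers $m,\ell\ge1$. Agent 1 has a static private state $(i,x)$, uniform on $\{1,\dots,m\}\times\{-1,1\}$. Agent 2 has no private state. There are no public states or observations.

The first $m\ell$ stages are labeled by pairs $(j,k)$ with $1\le j\le m$ and $1\le k\le\ell$. At stage $(j,k)$, agent 1 chooses $a_{jk}\in\{-1,1\}$ and earns $2^{-k}xa_{jk}\mathbf 1_{\{i=j\}}$. At time $T=m\ell+1$, agent 2 chooses $e\in\{-1,1\}^m$ and agent 1 earns $-xe_i$. The game is zero-sum.

**Proposition 1.** (a) Let $m=1$. In every PBE, agent 2 uses a different mixed action after each of the $2^{T-1}$ common histories. His belief is uniform after all of them but at most one.

(b) Let $\varepsilon<2^{-\ell}/(2m)$. In every $\varepsilon$-sequential equilibrium, agent 2 uses a different mixed action after each of the $2^{m\ell}$ common histories.

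*Proof.* See Appendix C.

**Remark 1.** The signaling-free belief in this game is always uniform. By (a), there is no CIB-PBE when $m=1$ and $T\ge3$, although the dynamics are uncontrolled. Moreover, any additional state variable that restores exact existence must take at least $2^{T-1}-1$ values.

**Remark 2.** Taking $\varepsilon=2^{-\ell}/(4m)$ in (b) forces $(4m\varepsilon)^{-m}$ memory states. Here $d=2m+1$, and $T=O(\log(1/\varepsilon))$ for fixed $m$. Hence the exponent $O(d)$ in Theorem 2 cannot be replaced by $o(d)$.

## VI. Existence of Common Information Based Perfect Bayesian Equilibria

We now show that arbitrarily small payoff shocks restore existence. No assumption is made on the dynamics, the observations or the utilities.

**Theorem 3 (Existence).** Consider any game of Section II and any admissible shocks. There is a set $\mathcal B\subset(0,\infty)$, finite in every bounded interval, such that $\Gamma_\beta$ has a CIB-PBE for every $\beta\notin\mathcal B$. For logit shocks, $\mathcal B$ can be taken finite.

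*Proof.* See Appendix D.

The proof shows more: outside a locally finite set of $\beta$, the number of regular CIB fixed points of $\Phi(\beta,\cdot)$ is odd.

**Corollary 1.** (a) Every unperturbed game of Section II has an $\varepsilon$-CIB-PBE for every $\varepsilon>0$.

(b) Fix the dynamics, the admissible shocks and $\beta>0$. Then $\Gamma_\beta$ has a CIB-PBE for Lebesgue-almost every collection of utilities $\phi$.

*Proof.* See Appendix D.

Proposition 1 shows that part (a) fails at $\varepsilon=0$. One might still hope that Theorem 3 holds for every $\beta>0$. It does not.

Consider a two-stage game with three agents. Agent 1 has a static state $x$, uniform on $\{-1,1\}$, and chooses $a\in\{-1,1\}$ at time 1. At time 2, agents 2 and 3, who have no private states, choose $e^2,e^3\in\{-1,1\}$. The total utilities of the three agents are
$$xa-2xe^2,\qquad e^2(e^3\log3+x),\qquad e^3(e^2\log3+x).$$

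**Proposition 2.** With logit shocks and $\beta=1$, this game has no CIB-PBE.

*Proof.* See Appendix D.

**Remark 3.** The equilibria in Theorem 3 satisfy the stage conditions of [1] at every belief generated from the given prior by a common history. This is what the definition of CIB-PBE requires. We do not claim a single solution of that dynamic program on the whole belief space, and the profile computed by Algorithm 1 need not be CIB.

## VII. Conclusion

CIB-PBE exist in every game of the model once logit shocks are added, except at finitely many noise levels, and they exist approximately without shocks. For exact equilibria of the unperturbed game, relative beliefs together with promised utilities give a decomposition that always succeeds and loses no sequential equilibrium payoff. We have not treated infinite horizons or hidden actions, and we do not know whether an $\varepsilon$-CIB-PBE can be computed within the time bound of Theorem 2.

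## Appendix A

*Proof of Lemma 1.* Part (a) follows by summing the weights over past states.

The probability of $(x_{1:t},h)$ is $\prod_kw^k_h(x^k_{1:t})$ times a product of factors $r_\tau$ that depends only on $h$. A change in agent $n$'s strategy changes only his own factor. Hence, conditional on his history and current action, the pairs $(x^k_t,a^k_t)$ with $k\ne n$ are independent with laws $\pi^k_h(x^k)\sigma^k_h(a^k\mid x^k)$, whatever strategy he uses.

His expected stage utility and the law of $(z,x^n_{t+1})$ are therefore those in (2). This proves (b) for completely mixed $g$. For a fixed continuation strategy, both expected utilities are polynomials in $(g,\mu,\pi,\sigma)$, so the equality passes to limits. ∎

*Proof of Lemma 2.* By backward induction, the optimal value at time $t$ is at most $v^n_h+(T-t+1)\theta$. Likewise, the value of $\sigma^n$ is at least $v^n_h-(T-t+1)\theta$. ∎

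*Proof of Lemma 3.* (a) Since $|G^n_t(u)-G^n_t(0)|\le\|u\|_\infty$, the arrays $R$ are bounded uniformly in $\sigma$ and $|\beta|\le B$. Continuity and positivity of $\nabla G^n_t$ give $\delta_B$. Brouwer's theorem applies on the compact convex set $\Sigma_B$ of reduced profiles with all probabilities at least $\delta_B$.

(b) Averaged over the shocks, the stated strategies play $\Phi(\beta,\sigma)=\sigma$. The shocks are independent of everything else and affect later play only through actions. By Lemma 1, agent $n$ therefore faces $\mathcal D^n(\pi,\sigma)$ with his own shocks added. The Bellman equation of this problem is (4) divided by $\beta$, so his strategy is optimal at every history.

Suppose $\sigma$ is CIB and $h,h'$ share $(t,c,\pi)$. Then they share a prescription, so $hz$ and $h'z$ share their public state and belief for every feasible $z$. Backward induction gives $R_h=R_{h'}$. Hence the strategies depend on the common history only through $(t,c,\pi)$.

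(c) We have $V=\beta^{-1}\log\sum_ae^{\beta Q(a)}\ge\max_aQ(a)$. Also $V-\sum_a\sigma(a)Q(a)$ equals the entropy of $\sigma$ divided by $\beta$. ∎

## Appendix B

*Proof of Lemma 4.* The right side of (6) is continuous wherever it is defined. This gives the "if" direction.

Conversely, let $\rho'$ be a posterior with levels $L_1,\dots,L_m$, highest first, and put $P=\{x:\alpha(x)>0\}$. By (6),
$$x\notin P,\quad x'\in P,\quad\rho'(x,x')>0\quad\Longrightarrow\quad\rho(x,x')=\infty.\tag{8}$$
Call a level *anchored* if it meets $P$. Pick $x_i\in L_i$, with $x_i\in P$ if $L_i$ is anchored. Choose $K_j\ge1$ tending to infinity so slowly that $K_j^mw_j(x')/w_j(x)\to0$ whenever $\rho(x,x')=\infty$.

If there is an anchored level with index at least $i$, let $i'$ be the smallest such index and put
$$e_j(i)=K_j^{\,i'-i}\,w_j(x_{i'})\,\alpha(x_{i'}).$$
Otherwise put $e_j(i)=K_j^{-i}\min_xw_j(x)$. Define
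$$u_j(x)=\begin{cases}w_j(x)\alpha(x),&x\in P,\\ e_j(i)\,\rho'(x,x_i),&x\in L_i\setminus P,\end{cases}\qquad\alpha_j=u_j/w_j.$$

By (6) on $P$, and by definition off $P$, we have $u_j(x)/e_j(i)\to\rho'(x,x_i)$ for all $x\in L_i$. Next, $e_j(i)/e_j(i+1)\to\infty$, as three cases show.

- If $L_i$ is not anchored, the ratio equals $K_j$.
- If $L_i$ is anchored and the next anchored level is $L_k$, then $\rho(x_i,x_k)=\infty$ by (6), and $e_j(i+1)\le K_j^mw_j(x_k)$.
- If $L_i$ is the last anchored level, then $e_j(i+1)\le w_j(x_i)/K_j$.

It follows that $[w_j\alpha_j]=[u_j]\to\rho'$.

Finally, $\alpha_j=\alpha$ on $P$. Let $x\in L_i\setminus P$. If $i'$ exists, then $u_j(x)=O(K_j^mw_j(x_{i'}))$, and (8) gives $\alpha_j(x)\to0$. Otherwise $\alpha_j(x)=O(1/K_j)$. ∎

*Proof of Theorem 1.* **Certificates give equilibria.** The recursion in (c) assigns to each $h$ a relative belief $\rho_h$, a promise $v_h$, a prescription $\sigma_h$, and posteriors $\rho^n_{h,a}$. We construct completely mixed reduced profiles $\sigma_j\to\sigma$ whose weights satisfy $[w^n_{j,h}]\to\rho^n_h$, proceeding forward in time.

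At the initial history the weights are the priors. Suppose the weights at $h$ have been constructed. For each $n$ and $a\in\mathcal A^n_t$, Lemma 4 gives positive vectors $\alpha_{j,a}\to\sigma^n_h(a\mid\cdot)$ with $[w^n_{j,h}\alpha_{j,a}]\to\rho^n_{h,a}$. Put
$$\sigma^n_{j,h}(a\mid x)=\frac{\alpha_{j,a}(x)}{\sum_{a'}\alpha_{j,a'}(x)}.$$
The denominators tend to $1$, so neither limit changes. Lemma 1(a) now gives $[w^n_{j,hz}]\to\rho^n_{h,a^n}M^n_z=\rho^n_{hz}$, which completes the construction.

Along a subsequence, the Bayes belief systems of $\sigma_j$ converge to some $\mu$, so $(\sigma,\mu)$ is consistent. The common beliefs converge to $\pi(\rho_h)$. By (7), Lemma 1(b), and Lemma 2 with $\theta=0$, the pair is a sequential equilibrium with payoff vector $v_1$. This proves (c) and one inclusion in (b).

**Equilibria give certificates.** Let $(g,\mu)$ be a sequential equilibrium, approximated by completely mixed profiles $g_j$. Form their weights and averaged prescriptions as in Section III-B. Pass to a subsequence along which, for all $n,h,a$,
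$$\sigma_{j,h}\to\sigma_h,\qquad[w^n_{j,h}]\to\rho^n_h,\qquad[w^n_{j,h}\,\sigma^n_{j,h}(a\mid\cdot)]\to\rho^n_{h,a}.$$
By Lemma 4, $\rho^n_{h,a}$ is a posterior of $(\rho^n_h,\sigma^n_h(a\mid\cdot))$. By Lemma 1(a), $\rho^n_{hz}=\rho^n_{h,a^n}M^n_z$.

Let $v^n_h$ be the optimal value of $\mathcal D^n(\pi(\rho),\sigma)$. By Lemma 1(b), $g^n$ is optimal in this process from every history. Hence $g^n(\cdot\mid x_{1:t},h)$ is supported on the maximizers of $Q^n_h(x_t,\cdot)$.

The distribution $\sigma^n_h(\cdot\mid x)$ is a convex combination of these distributions over paths ending in $x$, so it is supported on the same maximizers. Thus (7) holds at every $h$. Backward induction gives $v_h\in W_t(c_t,\rho_h)$. At the initial history, $v_h$ is the equilibrium payoff vector. This proves (b).

**Nonemptiness and compactness.** Fix $c$ and the sets $S^n$. The posterior relation is closed, and the maps $\rho\mapsto\pi(\rho)$, $\rho\mapsto\rho M$ and (2) are continuous. By backward induction, the graph of $W_t(c,\cdot)$ is therefore compact.

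If each $\rho^n$ has a single level, apply (b) to the game that starts at time $t$ with prior $\pi(\rho)$. That game has a sequential equilibrium, so $W_t(c,\rho)\ne\emptyset$. Such $\rho$ are dense, and compactness of the graph gives nonemptiness for all $\rho$. ∎

*Proof of Theorem 2.* The function $D$ satisfies the triangle inequality. If $D(\pi,\pi')\le k$, all ratios $\pi(x)/\pi'(x)$ lie between $(1+\eta)^{-k}$ and $(1+\eta)^k$. Consequently,
$$\|\pi-\pi'\|_1\le2k\eta\qquad\text{when }k\eta\le1.\tag{9}$$
Applying the same nonnegative matrix to two positive vectors cannot enlarge the range of their coordinatewise ratios. Hence, for completely mixed $s,s'$,
$$D\big(\psi^n(\pi,s,z),\psi^n(\pi',s',z)\big)\le D(\pi,\pi')+2\max_xD\big(s(\cdot\mid x),s'(\cdot\mid x)\big).\tag{10}$$
If continuation utilities lie in $[0,2T]$, the bracket in (2) lies in $[0,3T]$. Changing the law of each pair $(x^k,a^k)$ by at most $e$ in $\ell_1$ then changes $Q$ by at most $3NTe$.

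**A starting cell exists.** Take a fixed point $\sigma$ of $\Phi(\beta,\cdot)$ for logit shocks. Since $(\log\bar A)/\beta\le\eta\le1$, the quantities $V$ and $Q$ in (5) lie in $[0,2T]$. So every action probability is at least $e^{-2\beta T}/\bar A$.

The weights $w^n_h(x)$ sum to at most one. Every positive belief coordinate, as well as every action probability, is therefore at least
$$\big(\kappa e^{-2\beta T}/\bar A\big)^{T+1}\ge(1+\eta)^{-J}.$$
Round these probabilities to powers of $1+\eta$ and normalize. This gives grid beliefs $\tilde\pi_h$ and grid prescriptions $s_h$ within $D$-distance $1$ of $\pi_h$ and $\sigma_h$. Round $V_h$ down to $\tilde v_h\in\eta\mathbb Z$.

We claim that every cell $(c_t,\tilde\pi_h,\tilde v_h)$ is marked. This holds at time $T+1$. For the induction step, use $s_h$ and the cells of the histories $hz$. By (10),
$$D\big(\tilde\pi^n_{hz},\psi^n(\tilde\pi^n_h,s^n_h,z)\big)\le1+1+2=4.$$
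Let $\tilde Q$ be (2) for the rounded data. By (9), $|\tilde Q-Q|\le12NT\eta+\eta\le13NT\eta$. Now (5) gives
$$\max_a\tilde Q\le\tilde v+14NT\eta,\qquad\tilde v\le\sum_a\sigma(a)\tilde Q(a)+14NT\eta\le\sum_as(a)\tilde Q(a)+20NT\eta.$$
This proves the claim. The cell of the initial history qualifies in Step 3.

**The output is an $\varepsilon$-equilibrium.** Now let $\pi_h$ be the exact belief under the output profile, and let $(c_t,\tilde\pi_h,\tilde v_h)$ be the cell reached at $h$. Apply (10) with equal prescriptions at each stage. This gives
$$D(\pi^n_h,\tilde\pi^n_h)\le1+4(t-1)\le4T\qquad(t\le T).$$
By (9), replacing $\tilde\pi_h$ by $\pi_h$ changes $Q$ by at most $24NT^2\eta$. So (3) holds at the exact beliefs with $\theta=44NT^2\eta$. By Lemmas 1 and 2, no agent can gain more than $88NT^3\eta\le\varepsilon$ at any history.

**Complexity.** There are at most $|\mathcal C_t|(J+2)^d(2T/\eta+1)^d$ cells at time $t$, which gives the stated bound. There are at most $(J+1)^{d\bar A}$ grid prescriptions at each cell.

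For bounded alphabets the number of increments $z$ is bounded, so Step 2 examines polynomially many candidates. Each test consists of rational inequalities of polynomial bit length. Finally, $\log(1/\kappa)$ is at most linear in the input length. ∎

## Appendix C

*Proof of Proposition 1.* For an action history $a$, put $f_j(a)=\sum_k2^{-k}a_{jk}\in(-1,1)$. Let $\bar e_j(a)$ be the mean of $e_j$ under agent 2's strategy.

Agent 1 in state $(i,x)$ earns $x(f_i(a)-\bar e_i(a))$ by playing $a$. His ex ante best-response utility is therefore
$$\frac1{2m}\sum_j\operatorname{osc}(f_j-\bar e_j),$$
where $\operatorname{osc}$ denotes the maximum minus the minimum over $a$.

Agent 2 can hold agent 1 to zero by choosing $\bar e=f$. So in an $\varepsilon$-equilibrium agent 1 earns at most $\varepsilon$, and his best response earns at most $2\varepsilon$. Hence $\operatorname{osc}(f_j-\bar e_j)\le4m\varepsilon$ for every $j$.

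If $a\ne a'$, then $|f_j(a)-f_j(a')|\ge2^{1-\ell}$ for some $j$. When $4m\varepsilon<2^{1-\ell}$, this forces $\bar e(a)\ne\bar e(a')$. That proves (b).

For (a), the same argument with $\varepsilon=0$ applies to any PBE and shows that $\bar e-f$ is constant. The values of $\bar e$ are then distinct and span an interval of length less than $2$. So $|\bar e(a)|=1$ for at most one $a$. At every other history agent 2 randomizes, and sequential rationality requires his belief about $x$ to be uniform. ∎

## Appendix D

A set is *semianalytic* if it is locally a finite Boolean combination of sets $\{f=0\}$ and $\{f>0\}$ with $f$ real analytic. We use two published results.

**(F1)** [22, Sections 2 and 6] Let $Z$ be a semianalytic set of dimension at most one, and let $p$ be a point of the ambient manifold. Near $p$, the set $Z\setminus\{p\}$ is a finite, possibly empty, union of *half-branches*. Each half-branch is the image of small $\tau>0$ under a nonconstant map $\gamma$ that is real analytic near $0$ and satisfies $\gamma(0)=p$.

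**(F2)** [23] Every subset of $\mathbb R$ that is first-order definable, with real parameters, in $(\mathbb R,+,\cdot,<,\exp)$ is a finite union of points and intervals.

**Lemma 5 (Parity).** Let $O\subseteq\mathbb R^m$ be open and let $F:\mathbb R\times O\to\mathbb R^m$ be real analytic. Suppose that, for each $B$, the zeros of $F$ with $|\beta|\le B$ form a compact set. Let $P$ be a finite Boolean combination of zero sets of real analytic functions on $\mathbb R\times O$. Put
$$\nu(\beta)=\#\{u:\ F(\beta,u)=0,\ \det D_uF(\beta,u)\ne0,\ (\beta,u)\in P\}.$$
Then $\nu(\beta)$ is finite. Its parity is constant outside a set that is finite in every bounded interval.

*Proof.* Let $Z=\{F=0,\ \det D_uF\ne0\}$. This set is semianalytic. By the implicit function theorem it is a one-dimensional manifold, possibly empty, on which $\beta$ is a local coordinate.

**Step 1: pairing the half-branches.** Consider a half-branch of $Z$ at a zero $p=(\beta_0,u_0)$ of $F$. The coordinate $\beta$ is not constant along it. After an analytic change of parameter, the half-branch therefore has the form
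$$\gamma(\tau)=(\beta_0\pm\tau^k,\ u(\tau)),\qquad\tau>0,$$
with $u$ a convergent power series.

Dividing the exponents by a common factor, we may assume that those occurring in $\gamma-p$ have greatest common divisor one. This parametrization is unique, because it is the expansion of $u$ in fractional powers of $|\beta-\beta_0|$. Two distinct half-branches are disjoint near $p$, since a nonzero convergent series in fractional powers has no small positive zeros.

For any analytic $f$, the function $f\circ\gamma$ either vanishes identically or has no zeros for small $\tau\ne0$ of either sign. Apply this to the coordinates of $F$ and to $\det D_uF$. It follows that $\tau\mapsto\gamma(-\tau)$ also parametrizes a half-branch of $Z$ at $p$, again in the normalized form.

This half-branch differs from the first. Otherwise uniqueness would give $\gamma(-\tau)=\gamma(\tau)$, and all exponents would be even. The half-branches at $p$ are thus matched in pairs.

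Now apply the same observation to the functions that define $P$. Near $p$, the two members of a pair either both lie in $P$ or both avoid $P$. Hence the number of half-branches at $p$ that lie in $P$ is even.

**Step 2: counting.** Fix $\beta_0$. Cover the compact set of zeros with $\beta=\beta_0$ by finitely many neighborhoods as in (F1), centered at such zeros. Take them small enough for Step 1 to apply. Each contains at most one point of $Z$ with $\beta=\beta_0$, namely its center, so $\nu(\beta_0)$ is finite.

By the compactness hypothesis, these neighborhoods contain all zeros with $\beta$ near $\beta_0$. For such $\beta\ne\beta_0$, the points of $Z$ over $\beta$ correspond one to one to the half-branches on that side of $\beta_0$.

Thus $\nu$ equals a constant $\nu_-(\beta_0)$ immediately to the left of $\beta_0$, and a constant $\nu_+(\beta_0)$ immediately to the right. By Step 1, $\nu_-(\beta_0)+\nu_+(\beta_0)$ is even.

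It follows that $\beta_0\mapsto\nu_+(\beta_0)\bmod2$ is locally constant, and hence constant on $\mathbb R$. The points at which $\nu$ has the other parity have no accumulation point. ∎

*Proof of Theorem 3.* Let $O$ be the set of completely mixed reduced profiles, viewed as an open subset of its affine hull. If it is a single point, there is nothing to prove. Put $F(\beta,\sigma)=\sigma-\Phi(\beta,\sigma)$. By Lemma 3(a), the zeros with $|\beta|\le B$ form a closed subset of $[-B,B]\times\Sigma_B$, so they form a compact set.

Let $P$ be the set of pairs $(\beta,\sigma)$ such that $\sigma$ is CIB. Then
$$P=\bigcap_{h,h'}\Big(\{\pi_h\ne\pi_{h'}\}\cup\{\sigma_h=\sigma_{h'}\}\Big),$$
where the intersection runs over pairs with the same time, current public state, and sets $S^n$. The beliefs are analytic functions on $O$, so Lemma 5 applies. We show that $\nu(\beta)=1$ for small $|\beta|$.

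Write $\sigma|_h$ for the restriction of $\sigma$ to $h$ and its extensions, indexed by the increments after $h$. By (1) and (4),
$$\Phi(\beta,\sigma)|_h=\Phi_{t,c,S}(\beta,\pi_h,\sigma|_h).$$
The map $\Phi_{t,c,S}$ is analytic and depends on $h$ only through $(t,c_t,S(h))$.

At $\beta=0$, backward induction shows that $U^n_h(x)$ depends only on $n$ and $t$, so each vector $R^n_h(x,\cdot)$ has equal coordinates. Adding a constant to all coordinates does not change $\nabla G^n_t$. Hence $\Phi_{t,c,S}(0,\cdot,\cdot)$ is constant.

As $\sigma$ ranges over $\Sigma_1$, each $\pi_h$ ranges over a compact set of beliefs with full support on $S(h)$. By continuity of derivatives and compactness, there is $\beta_*\in(0,1]$ with the following property. For $|\beta|<\beta_*$ and all these beliefs, the derivative of $\Phi_{t,c,S}$ in its last argument has norm at most $1/2$ on the convex set of continuation profiles with probabilities at least $\delta_1$. Each of these maps therefore has at most one fixed point in that set.

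Let $|\beta|<\beta_*$. Applying this at the initial history, and using Lemma 3(a), shows that $\Phi(\beta,\cdot)$ has exactly one fixed point $\sigma$. It also shows that $D_\sigma F$ is invertible there. If $h$ and $h'$ share $(t,c,\pi)$, then $\sigma|_h$ and $\sigma|_{h'}$ are fixed points of the same map, so they are equal. Thus $\sigma$ is CIB and $\nu(\beta)=1$.

By Lemma 5, $\nu(\beta)$ is odd outside a set that is finite in every bounded interval. Let $\mathcal B$ be the set of $\beta>0$ for which $\Phi(\beta,\cdot)$ has no CIB fixed point. Then $\mathcal B$ is finite in every bounded interval. For $\beta\notin\mathcal B$, Lemma 3(b) gives a CIB-PBE.

For logit shocks, $\Phi$ is built from arithmetic operations, exponentials and logarithms. So $\mathcal B$ is definable in $(\mathbb R,+,\cdot,<,\exp)$. It contains no interval, and is therefore finite by (F2). ∎

*Proof of Corollary 1.* (a) Use logit shocks. Choose a positive $\beta\notin\mathcal B$ with $\beta\ge2T(\log\bar A)/\varepsilon$, and let $\sigma$ be a CIB fixed point. By (5), inequality (3) holds for the unperturbed game with $v=V$ and $\theta=(\log\bar A)/\beta$. Lemmas 1 and 2 show that $\sigma$ is an $\varepsilon$-CIB-PBE.

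(b) The set of pairs $(\phi,\sigma)$ such that $\sigma$ is a CIB fixed point is a finite Boolean combination of closed subsets of an open Euclidean set. It is therefore a countable union of compact sets, and its projection to the space of utilities is measurable.

The map $\Phi$ depends on $(\beta,\phi)$ only through $\beta\phi$. By the proof of Theorem 3, the complement of the projection meets every ray from the origin in a countable set. Integration in polar coordinates shows that it has measure zero. ∎

*Proof of Proposition 2.* Consider any PBE of $\Gamma_1$. The shocks have full support, so both values of $a$ occur with positive probability and beliefs follow Bayes' rule. An agent with logit shocks who earns $ke$ from an action $e\in\{-1,1\}$ has mean action $\tanh k$.

After $a$, the mean action of each of agents 2 and 3 is obtained from that of the other by the increasing map
$$m\mapsto\tanh\big(m\log3+\mathbb E[x\mid a]\big).$$
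The two means are therefore equal. Call their common value $m_a$, and put $u=m_1$ and $w=-m_{-1}$.

Agent 1's expected utility from $a$, apart from shocks, is $xa-2xm_a$. His mean action in state $x$ is thus $x\zeta$, where $\zeta=\tanh(1-u-w)$. Bayes' rule gives $\mathbb E[x\mid a]=a\zeta$. With $\chi(m)=\operatorname{artanh}m-m\log3$, the equilibrium conditions become
$$\chi(u)=\chi(w)=\zeta=\tanh(1-u-w).$$

The function $\chi$ is odd, is strictly convex on $(0,1)$, and vanishes exactly at $0$ and $\pm\frac12$. It is positive exactly on $(-\frac12,0)\cup(\frac12,1)$, and increasing on $(\frac12,1)$.

Suppose $\zeta<0$. Then $u,w<\frac12$, which gives $\zeta>0$, a contradiction.

Suppose $\zeta>0$. Then $u+w<1$, so one of the two, say $u$, lies in $(-\frac12,0)$. Since $\operatorname{artanh}|u|\ge|u|$,
$$\zeta=\chi(u)\le|u|(\log3-1)<0.05.$$
Because $\chi(\frac34)>0.1$, this forces $w<\frac34$. But then $\zeta>\tanh\frac14>0.2$, again a contradiction.

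Hence $\zeta=0$ and $u+w=1$, so $u=w=\frac12$. The common belief and the signaling-free belief are uniform after both actions, while $m_1=\frac12$ and $m_{-1}=-\frac12$. The equilibrium is not CIB. ∎

## References

[1] Y. Ouyang, H. Tavafoghi and D. Teneketzis, "Dynamic games with asymmetric information: Common information based perfect Bayesian equilibria and sequential decomposition," *IEEE Trans. Automat. Control*, vol. 62, 2017. arXiv:1510.07001.

[2] D. Vasal, A. Sinha and A. Anastasopoulos, "A systematic process for evaluating structured perfect Bayesian equilibria in dynamic games with asymmetric information," *IEEE Trans. Automat. Control*, vol. 64, 2019.

[3] A. Nayyar, A. Gupta, C. Langbort and T. Başar, "Common information based Markov perfect equilibria for stochastic games with asymmetric information: Finite games," *IEEE Trans. Automat. Control*, vol. 59, 2014.

[4] D. Tang, H. Tavafoghi, V. Subramanian, A. Nayyar and D. Teneketzis, "Dynamic games among teams with delayed intra-team information sharing," *Dynamic Games and Applications*, vol. 13, 2023. arXiv:2102.11920.

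[5] D. Tang, V. Subramanian and D. Teneketzis, "Information compression in dynamic games," arXiv:2407.12318.

[6] Y. Ouyang, H. Tavafoghi and D. Teneketzis, "An approach to stochastic dynamic games with asymmetric information and hidden actions," arXiv:2301.05288.

[7] D. Vasal, "Existence of structured perfect Bayesian equilibrium in dynamic games of asymmetric information," arXiv:2005.05586.

[8] E. Maskin and J. Tirole, lecture on Markov equilibrium, 2013, as described in [4].

[9] J. Rust, "Optimal replacement of GMC bus engines: An empirical model of Harold Zurcher," *Econometrica*, vol. 55, 1987.

[10] R. McKelvey and T. Palfrey, "Quantal response equilibria for extensive form games," *Experimental Economics*, vol. 1, 1998.

[11] J. Harsanyi, "Oddness of the number of equilibrium points: A new proof," *Int. J. Game Theory*, vol. 2, 1973.

[12] E. N. Dancer, "Global structure of the solutions of non-linear real analytic eigenvalue problems," *Proc. London Math. Soc.*, vol. 27, 1973.

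[13] D. Abreu, D. Pearce and E. Stacchetti, "Toward a theory of discounted repeated games with imperfect monitoring," *Econometrica*, vol. 58, 1990.

[14] H. Cole and N. Kocherlakota, "Dynamic games with hidden actions and hidden states," *J. Econ. Theory*, vol. 98, 2001.

[15] K. Judd, S. Yeltekin and J. Conklin, "Computing supergame equilibria," *Econometrica*, vol. 71, 2003.

[16] R. Myerson, "Multistage games with communication," *Econometrica*, vol. 54, 1986.

[17] D. Fudenberg and J. Tirole, "Perfect Bayesian equilibrium and sequential equilibrium," *J. Econ. Theory*, vol. 53, 1991.

[18] G. Birkhoff, "Extensions of Jentzsch's theorem," *Trans. Amer. Math. Soc.*, vol. 85, 1957.

[19] X. Liu and K. Zhang, "Partially observable multi-agent reinforcement learning with information sharing," arXiv:2308.08705.

[20] D. Kreps and R. Wilson, "Sequential equilibria," *Econometrica*, vol. 50, 1982.

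[21] R. Aumann and M. Maschler, *Repeated Games with Incomplete Information*. MIT Press, 1995.

[22] E. Bierstone and P. Milman, "Semianalytic and subanalytic sets," *Publ. Math. IHÉS*, vol. 67, 1988.

[23] A. Wilkie, "Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function," *J. Amer. Math. Soc.*, vol. 9, 1996.
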